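\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{ass}{Assumption}
\newtheorem{defn}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Hf}{{\mathcal H}}
\newcommand{\st}{{\mathcal S}}
\newcommand{\fin}{\mbox{}\hfill$\Box$}

\begin{document}

\title{\sc The Sharp Maximal Inequality for Martingale Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine, for $1<p<2$, the best constant $C_p$ in the inequality
$\| \sup_n |g_n| \|_p \leq C_p \|f\|_p$, where $g$ is a martingale
differentially subordinate to $f$. This answers a question of
Os\c{e}kowski, who settled the case $p \geq 2$. We characterise $C_p^p$
as the threshold above which an explicit system of first order ODEs has
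a separatrix with prescribed end conditions. The constant is the same
for Hilbert space valued martingales as for real $\pm 1$ transforms. It
equals Doob's constant $p/(p-1)$ if $8/5 \leq p<2$, but it is strictly
larger if $p<3/2$. For the one-sided maximum, the best constant is
$p/(p-1)$ throughout the range $1<p<2$.
\\\\
{\em MSC2020 subject classification\/}: 60G42, 60G40, 49L20.
\\\\
{\em Key words and phrases\/}: martingale transform, differential
subordination, running maximum, best constant, free boundary, separatrix.
\end{abstract}

\section{Introduction}

A martingale transform records the gains from placing bounded stakes on
a fair game. Such transforms are the discrete prototypes of stochastic
integrals, and their sharp $L^p$ estimates have many applications in
analysis (see Ba\~nuelos~\cite{Ba10}). The best $L^p$ bound for their
running maximum is known when $p \geq 2$. This paper treats the
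remaining range $1<p<2$.

Let $f$ and $g$ be martingales relative to the same filtration, with
values in a separable Hilbert space, and set $f_{-1}=g_{-1}=0$. We say
that $g$ is differentially subordinate to $f$ if
$|g_n-g_{n-1}| \leq |f_n-f_{n-1}|$ for all $n \geq 0$. We write
$\|f\|_p = \sup_n \|f_n\|_p$, and we denote by $C_p$ the least constant
such that
\begin{equation}
\Bigl\| \sup_{n \geq 0} |g_n| \Bigr\|_p \leq C_p \|f\|_p \label{main-ineq}
\end{equation}
for all such pairs. We denote by $c_p \leq C_p$ the least constant when
$f$ is real valued and $g$ is a $\pm1$ transform of $f$, that is,
$g_n-g_{n-1} = \varepsilon_n (f_n-f_{n-1})$ for deterministic signs
$\varepsilon_n$. Throughout,
\[
q = \frac{p}{p-1} \quad \text{and} \quad \nu = 2-p .
\]

Burkholder~\cite{B84,B91} proved that
$\|g\|_p \leq (p \vee q -1) \|f\|_p$ for $1<p<\infty$. Together with
Doob's inequality, this gives $C_p \leq p$ for $p \geq 2$ and
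$C_p \leq q/(p-1)$ for $p<2$. Os\c{e}kowski~\cite{O11} showed that
$c_p=C_p=p$ for $p \geq 2$, and he left the case $1<p<2$ as an open
question (see \cite[Section~1]{O11}). We know of no $p$ in this range
for which $C_p$ has been found. Sharp inequalities in which the maximal
function of $f$ appears on the right-hand side have been obtained by
Burkholder~\cite{B97} and Os\c{e}kowski~\cite{O09,O11b}, among others.

The choice $g=f$ shows that $C_p \geq q$, and it is tempting to guess
that $C_p = p \vee q$ for all $p$. We characterise $C_p$ for every
$p \in \mbox{}]1,2[$, and we deduce that this guess is only partly right:
\[
C_p = q \quad \text{if } \tfrac85 \leq p<2 , \qquad
C_p \geq \frac{q}{2\sqrt{2\nu} - 2\nu} > q \quad \text{if } 1<p<\tfrac32 .
\]

Our starting point is the solution of the watermark option problem by
Rodosthenous and Zervos~\cite{RZ17}. There, smooth fit and the boundary
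condition at the running maximum yield an ODE for the free boundary. The
ODE has no usable initial condition, and the relevant solution is found
by shooting, as a separatrix between two families of unsuitable ones.
This selection is related to the maximality principle of
Peskir~\cite{P98}. In our problem, the direction in which $(f,g)$ moves
is controlled as well as the stopping time. As a result, the ODE becomes
a system, and the existence of a separatrix decides whether
(\ref{main-ineq}) holds with a given constant.

We use several other known ideas. The passage between maximal
inequalities and diagonally concave functions is due to
Burkholder~\cite{B84,B97}, and his special function from \cite{B91} is
one piece of ours. A scalar ODE similar to (\ref{D}) below was used in
\cite{O11} for submartingales with $p \geq 2$. Foliations of a strip by
segments of slopes $\pm1$ that meet along a curve have been studied by
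Vasyunin and Zatitskii~\cite{VZ24} for prescribed boundary values.

Section~\ref{sec:main} derives the ODEs and characterises $C_p$
(Theorem~\ref{thm:main}). Section~\ref{sec:ram} contains the explicit
results above and the one-sided inequality. The lemmas are proved in the
Appendix.

\section{The solution to the main extremal problem}
\label{sec:main}

We fix $p \in \mbox{}]1,2[$, so that $\nu \in \mbox{}]0,1[$. A line of
slope $\pm1$ will be called diagonal. Our first lemma lists what we need
to know about the problem's value functions.

\begin{lem} \label{lem:v}
Given $K_0>c_p^p$, there exist locally Lipschitz functions $v_0 \leq v$
on $\R^2$, concave on every diagonal line, such that $v_0$ is positively
homogeneous of degree $p$, $v=v_0$ on $\{ y \geq 1 \}$, and
$v(x,y) \geq 1-K_0|x|^p$. If $\gamma_0 = -v_0(1,0)$, then
\begin{align}
v(a-1,1) & \leq \gamma_0 a^{p-1} (p-a) && \text{for all } a>0 , \label{v1} \\
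\bigl[ 1-p(1-h) \bigr] v(1,1) & \geq 1-K_0h^p
&& \text{for all } h \in \mbox{}]0,1[ . \label{v2}
\end{align}
\end{lem}

Taking $h=1/q$ in (\ref{v2}) confirms that $c_p \geq q$. We may
therefore restrict the candidates $K$ for $C_p^p$ as follows.

\begin{ass} \label{ass} {\rm
The constant $K$ satisfies $K>q^p$.
} \end{ass}

This assumption is in force for the rest of the paper. We set
\[
\Psi(x) = 1-Kx^p , \qquad \Lambda(h,x) = \Psi(h)+\Psi'(h)(x-h) , \qquad
\E u = pu-xu_x-yu_y ,
\]
and we note that $\Lambda(\cdot,x)$ is strictly decreasing on $]0,x]$.
After division by the running maximum of $|g|$, the pair $(|f|,|g|)$
lies in the half-strip $\Sigma = [0,\infty[ \mbox{} \times [0,1]$. We
look for a diagonally concave function $u \geq \Psi$ on $\Sigma$ such
that $\E u=0$ on $\{y=1\}$. The last condition says that
$Z^pu(x/Z,y/Z)$ has zero derivative in $Z$ at $Z=y$.

We will assemble $u$ from quadratic polynomials. To $b,\delta \in \R$,
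$h>0$ and $\theta \in \mbox{}]0,1[$, we associate
\begin{equation} \label{notation}
\begin{gathered}
\eta = h-b , \qquad t = 1-\eta-\delta , \qquad a = b+2-2\delta = h+\eta+2t , \\
\xi = \frac{h(1-\theta)}{\nu\theta} , \qquad r = \xi-t+\delta , \qquad
A = \tfrac12 p(p-1)Kh^{-\nu}\theta , \\
G = \frac{1-\theta}{t} - \frac{\nu\theta}{h}
= (1-\theta) \left( \frac1t - \frac1\xi \right) ,
\end{gathered}
\end{equation}
where we always require $t>0$. We also define
\begin{gather*}
B(x,y) = \Lambda(h,x) + A \bigl[ (y-\eta)^2-(x-h)^2 \bigr] , \\
F = (h,\eta) , \qquad P = F+t(1,1) , \qquad T = P+\delta(-1,1) = (a-1,1) .
\end{gather*}
The polynomial $B$ is affine on diagonal lines and fits $\Psi$ smoothly
at $F$, which will be a point of the free boundary. The segment $FP$
lies on $\{x-y=b\}$ and the segment $PT$ lies on $\{x+y=a\}$. The function
\begin{equation}
\E B = p - 2A \bigl[ \nu\xi(x-h)+\eta(y-\eta) \bigr]
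+ \nu A \bigl[ (x-h)^2-(y-\eta)^2 \bigr] \label{EB}
\end{equation}
is also affine on diagonal lines. It equals $p$ at $F$ and
$\sigma := p-2At(\nu\xi+\eta)$ at $P$. The boundary condition
$\E B(T)=0$ reads
\begin{equation}
\sigma = 2A\delta (\eta+2\nu t-\nu\xi) . \label{BC}
\end{equation}

We now let $h,\theta,\delta$ be functions of $b$ with $h'=\theta$, and
we plan to set $u=B_b$ on the broken line $F_bP_bT_b$. Differentiation
gives
\begin{equation}
\partial_b B = -(x-y-b) L , \quad \text{where } \
L = A'(x+y-h-\eta)+2A(1-\theta) . \label{dB}
\end{equation}
There are two regimes.

In the first one, $\delta=0$, so $P=T$ and $t=1+b-h$. Since
$\theta(\nu\xi+\eta)=h-b\theta$, condition (\ref{BC}) becomes the ODE
\begin{equation}
(p-1)Kh^{-\nu} (1+b-h)(h-bh') = 1 , \qquad 0<h<1+b . \label{D}
\end{equation}
It is singular at $b=0$, where it reduces to $(p-1)Kh^{p-1}(1-h)=1$. By
Assumption~\ref{ass}, this equation has exactly two roots
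$h_-<1/q<h_+$ in $]0,1[$.

\begin{lem} \label{lem:D}
{\rm (I)} The ODE (\ref{D}) has a solution $H$ on $[0,\infty[$, analytic
at $0$, with $H(0)=h_+$ and $G(0)=0$. On $]0,\infty[$, it satisfies
$G>0$, $0<H'<1$ and $H''>0$. The function $H(b)-b$ has a unique zero
$b_H>0$.
\smallskip

\noindent
{\rm (II)} If a solution to (\ref{D}) satisfies $h(b) \geq H(b)$ at some
$b>0$, then $G(b) \neq 0$.
\smallskip

\noindent
{\rm (III)} Suppose that $b_0 \leq 0$ and that the values
$(h,h')=(h_0,\theta_0)$ satisfy (\ref{D}) and $G=0$ at $b_0$. Then
(\ref{D}) has a solution with these values on an interval
$]-\lambda,b_0]$, where $\nu \leq \lambda<1$, such that $0<h'<1$,
$h'' \geq 0$, and
\[
h \to 0 \quad \text{and} \quad A \to \frac{p}{2\lambda(1-\lambda)}
\quad \text{as } b \downarrow -\lambda .
\]
\end{lem}

In the second regime, $\delta>0$. For $u$ to be $C^1$, we need
$\partial_bB$ to vanish on $PT$ as well. This means that
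\begin{equation}
A' = -\frac{A(1-\theta)}{t} , \qquad
\partial_bB = -A'(x+y-a)(x-y-b) . \label{dB2}
\end{equation}
In view of (\ref{EB}), we then have
\begin{equation}
\frac{d}{db} \, \E B_b(T_b) = -2\nu Ara' - 2A'a\delta . \label{dBC}
\end{equation}
The first identity in (\ref{dB2}) and the vanishing of (\ref{dBC})
amount to the system
\begin{equation}
h' = \theta , \qquad \theta' = -\theta G , \qquad
1-2\delta' = a' = \frac{a\delta(1-\theta)}{\nu rt} , \label{S}
\end{equation}
which we consider in the domain $\{ h>0, \ 0<\theta<1, \ t>0, \ r>0 \}$.
Its solutions preserve (\ref{BC}) and satisfy
\begin{equation}
\xi' = \frac{1-\theta}{\nu} + \frac{\xi}{t} - 1 . \label{xi}
\end{equation}

We solve (\ref{S}) backwards from the point where the free boundary
meets the $x$-axis. Given $\beta>0$, we prescribe the data at $b=\beta$ by
\begin{equation}
h = \beta , \qquad (p-1)K\beta^p(1-\theta)^2 = 2\nu\theta , \qquad
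\delta = 1-\xi/2 . \label{IC}
\end{equation}
These data satisfy $\eta=0$, $\xi=2t$, $r=1$, $\sigma=0$ and (\ref{BC}).
They also give $\E B = \nu A[(x-a)^2-y^2]$. Consider Burkholder's function
\begin{equation}
V(x,y) = \gamma (x+y)^{p-1} \bigl( (p-1)y-x \bigr) , \quad
\text{with } \gamma = \frac{2Aa^\nu}{p(p-1)} . \label{V}
\end{equation}
On the line $\{x+y=a\}$, both $B$ and $V$ have gradient
$\bigl( -2Ax-2A\nu a/(p-1), \, 2Ay \bigr)$, and $\E B=\E V=0$. Hence
their values agree there too.

The root $\theta$ in (\ref{IC}) increases from $0$ to $1$ with $\beta$,
and $t^{-p}=(p-1)K(2\nu\theta)^{p-1}(1-\theta)^\nu$. Therefore, the set
\[
I = \{ \beta>0 \mid \text{the data (\ref{IC}) have } \delta>0 \}
\]
is either empty or an interval $]\beta_-,\beta_+[$ with
$0<\beta_-<\beta_+<\infty$.

For $\beta \in I$, we say that the solution to (\ref{S}), (\ref{IC})
{\em lands\/} at $b_0<\beta$ if it exists with $\delta>0$ on
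$]b_0,\beta]$ and has a limit at $b_0$ with $\delta=0$, $h>0$,
$0<\theta<1$ and $t>0$. The landing is {\em transversal\/} if
$r(b_0)>0$, and {\em singular\/} if $r(b_0)=0$, equivalently,
$G(b_0)=0$. For $\beta=\beta_\pm$, we regard the solution as landing
transversally at $b_0=\beta$. By (\ref{BC}), the values $(h,\theta)$ at
a landing point satisfy (\ref{D}).

\begin{defn} {\rm
The constant $K$ is {\em admissible\/} if one of the following holds:
\smallskip

\noindent
(a) for some $\beta \in I$, the solution has a singular landing at a
point $b_0 \leq 0$;

\noindent
(b) for some $\beta \in I$, the solution lands at a point $b_0>0$ with
$h(b_0)=H(b_0)$;

\noindent
(c) $b_H \notin I$.
} \end{defn}

\begin{rem} {\rm
Each alternative describes a separatrix that joins $\{\eta=0\}$ to the
singular set $\{\delta=r=0, \ b \leq 0\}$. In (a), it follows (\ref{S})
all the way. In (b), it follows (\ref{S}) and then $H$. In (c), it
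follows $H$ all the way.
} \fin \end{rem}

The next two lemmas describe what happens without and with a separatrix.

\begin{lem} \label{lem:shoot}
If $K$ is not admissible, then there exists $\beta_* \in I$ with the
following properties. For every $\beta \in [\beta_*,\beta_+]$, the
solution to (\ref{S}), (\ref{IC}) lands transversally, at a point $b_0$
that depends continuously on $\beta$. It satisfies $\xi>t$ and
$\theta'<0$ on $[b_0,\beta]$, and $h(b_0)>H(b_0)$ if $b_0>0$. For
$\beta=\beta_*$, it satisfies $b_0=0$ and $h(0)=h_-$.
\end{lem}

\begin{lem} \label{lem:u}
If $K$ is admissible, then there exist $u \in C^1(\Sigma)$ and a
continuous function $\alpha \geq 0$ on $\Sigma$ such that $u$ is $C^2$
outside finitely many locally rectifiable curves, $u(\cdot,1)$ is $C^2$
outside a finite set, and
\begin{gather}
D^2u \leq 2\alpha \, {\rm diag}(-1,1) , \qquad u_x \leq -2\alpha x , \qquad
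u_y \leq 2\alpha y , \label{u1} \\
0 \leq \E u \leq p \ \text{ in } \Sigma , \qquad
\E u=0 \ \text{ on } \{y=1\} . \label{u2}
\end{gather}
Moreover, $u=\Psi$ near the origin, and $u$ has the form (\ref{V}) for
large $x$.
\end{lem}

These lemmas lead to the characterisation of the best constant.

\begin{thm} \label{thm:main}
For every $p \in \mbox{}]1,2[$,
\[
c_p^p = C_p^p = \inf \{ K>q^p \mid K \text{ is admissible} \} .
\]
Furthermore, every $K>C_p^p$ is admissible.
\end{thm}
{\bf Proof.}
Since $c_p \leq C_p$, it is enough to prove the two claims below.

\underline{\em If $K$ is admissible, then $C_p^p \leq K$\/.}
Let $u$ be as in Lemma~\ref{lem:u}, and let $W(x,y)=y^pu(x/y,1)$. By
(\ref{u2}), the derivative of $Z \mapsto Z^pu(x/Z,y/Z)$ lies in
$[0,pZ^{p-1}]$ for $Z \geq y$. Comparing $Z=1$ with large $Z$ and with
$Z=y$, we obtain
\begin{equation}
u \geq \Psi \ \text{ in } \Sigma \qquad \text{and} \qquad
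u \geq W \ \text{ in } \Sigma \cap \{y>0\} . \label{maj}
\end{equation}

Given $z \in \Sigma$, let $Q_z$ be the quadratic polynomial that has the
value and gradient of $u$ at $z$, and Hessian
$2\alpha(z) \, {\rm diag}(-1,1)$. Almost every line meets the
exceptional curves in a locally finite set. Since $\nabla u$ and
$\alpha$ are continuous, (\ref{u1}) implies that
\begin{equation}
u(z') \leq Q_z(z') + o(|z'-z|^2) \quad \text{as } z' \to z ,
\text{ for every } z . \label{Taylor}
\end{equation}
By (\ref{u2}), $W$ and $u$ have the same value and gradient on
$\{y=1\}$. It follows from (\ref{maj}) and (\ref{Taylor}) that
$D^2W \leq 2\alpha \, {\rm diag}(-1,1)$ at all but finitely many points
of this line. For $y>1$, we set $u=W$ and
$\alpha(x,y)=y^{-\nu}\alpha(x/y,1)$. By homogeneity, (\ref{u1}) holds in
the whole quadrant, and so does (\ref{Taylor}).

The last two inequalities in (\ref{u1}) show that
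$Q_z = \alpha(z)(y^2-x^2)-k_1x-k_2y+k_3$ with $k_1,k_2 \geq 0$. Let
${\bf x},{\bf y},{\bf h},{\bf k}$ be vectors in the Hilbert space with
$|{\bf k}| \leq |{\bf h}|$. Then
$Q_z(|{\bf x}+s{\bf h}|,|{\bf y}+s{\bf k}|)$ is concave in $s \in \R$.
By (\ref{Taylor}), the continuous function
$s \mapsto u(|{\bf x}+s{\bf h}|,|{\bf y}+s{\bf k}|)$ has non-positive
upper second symmetric derivative everywhere, so it is concave too.
Bounding its right derivative at $0$ by means of (\ref{Taylor}), we get
\begin{equation}
u(|{\bf x}+{\bf h}|,|{\bf y}+{\bf k}|) \leq u(z)
+ u_x(z) \Bigl\langle \frac{\bf x}{|{\bf x}|},{\bf h} \Bigr\rangle
+ u_y(z) \Bigl\langle \frac{\bf y}{|{\bf y}|},{\bf k} \Bigr\rangle ,
\label{tangent}
\end{equation}
where $z=(|{\bf x}|,|{\bf y}|)$ and ${\bf 0}/|{\bf 0}|={\bf 0}$.

Now let $g$ be differentially subordinate to $f$, with
$\|f\|_p<\infty$. Given $\varepsilon>0$, define
\[
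Z_n = \varepsilon \vee \max_{k \leq n}|g_k| \quad \text{and} \quad
U_n = Z_n^p \, u(|f_n|/Z_n,|g_n|/Z_n) , \quad \text{for } n \geq -1 .
\]
By the way $u$ was extended, $U_n$ is unchanged if $Z_n$ is replaced by
$Z_{n-1}$. Also, $|u|$ and $|\nabla u|$ grow at most with the powers $p$
and $p-1$, which ensures integrability. Hence (\ref{tangent}) yields
$U_0 \leq U_{-1}=\varepsilon^p$ and $\e [U_n] \leq \e [U_{n-1}]$. In
view of (\ref{maj}), $\e [Z_n^p-K|f_n|^p] \leq \varepsilon^p$. Letting
$\varepsilon \downarrow 0$ and $n \to \infty$ proves the claim.

\underline{\em If $K>c_p^p$, then $K$ is admissible\/.}
We choose $K_0 \in \mbox{}]c_p^p,K[$ and take $v$, $v_0$ as in
Lemma~\ref{lem:v}. Then
\begin{equation}
v(x,y)>\Psi(x) \quad \text{for all } x>0 . \label{strict}
\end{equation}
We will use the following consequence of the concavity of $v$.
\begin{quote}
$(*)$ Let $w$ be affine on a diagonal segment $[z_1,z_2]$, defined on a
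short prolongation of it beyond $z_2$, and differentiable along this
line at $z_2$. If $v \geq w$ on the prolongation and $v(z_2)=w(z_2)$,
then $v(z_1) \leq w(z_1)$.
\end{quote}
In both regimes, $\partial_bB$ vanishes at $T_b$. Therefore, if we set
$w(T_b)=B_b(T_b)$ and extend $w$ homogeneously of degree $p$ to
$\{y \geq 1\}$, then (\ref{BC}) shows that $\nabla w=\nabla B_b$ at
$T_b$. This remains true, one-sidedly, at an end point of the family.

For $h=h_\pm$, a direct calculation gives
$[1-p(1-h)]\Lambda(h,1)=\Psi(h)$. The bracket is positive at $h_+$ and
negative at $h_-$, so (\ref{v2}) implies that
\begin{equation}
\Lambda(h_+,1)<v(1,1)<\Lambda(h_-,1) . \label{v3}
\end{equation}
We next show that
\begin{equation}
v(1+b,1)>\Lambda \bigl( H(b),1+b \bigr) \quad \text{for all } b \geq 0 .
\label{v4}
\end{equation}
The right-hand side is $B_b(T_b)$ for the family defined by $H$. Suppose
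that equality first occurs at some $b>0$. The points
$T_b+\varepsilon(1,1)$ are multiples of points $T_{b'}$ with $0<b'<b$.
So $(*)$ applies to $F_bT_b$ and gives $v(F_b) \leq \Psi(H(b))$, which
contradicts (\ref{strict}).

Assume now that $K$ is not admissible, and consider the solutions in
Lemma~\ref{lem:shoot}. For $\beta \in [\beta_*,\beta_+]$, let $D_\beta$
be the union of the segments $P_bT_b$ over $b \in [b_0,\beta]$. These
are disjoint because $a$ is strictly increasing. We set $w=B_b$ on
$P_bT_b$ and $w=V$ on $\Sigma \cap \{x+y \geq a(\beta)\}$, where $V$ and
$\gamma=\gamma(\beta)$ are given by (\ref{V}). The function
\[
m(\beta) = \bigl( \gamma(\beta)-\gamma_0 \bigr) \wedge \min_{D_\beta} (v-w)
\]
is continuous. For $\beta=\beta_+$, the set $D_\beta$ is the single
point $T_\beta$. There $v>w$, by (\ref{v4}) and the inequality
$h(\beta)>H(\beta)$. Since $w(T_\beta)=\gamma a^{p-1}(p-a)$ with
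$a=\beta_++2>p$, (\ref{v1}) gives $\gamma>\gamma_0$. Thus
$m(\beta_+)>0$. For $\beta=\beta_*$, we have $w(1,1)=\Lambda(h_-,1)$, so
$m(\beta_*)<0$ by (\ref{v3}). We fix $\beta$ with $m(\beta)=0$.

The inequality $v_0 \geq V$ holds at $(1,0)$ and at $T_\beta$, hence on
the rays through these points. The function $V$ is affine on lines of
slope $-1$, so $v_0 \geq V$ between the rays. In particular,
$v \geq w$ on $\Sigma \cap \{x+y \geq a(\beta)\}$ as well as on $D_\beta$.

Moreover, $v-w$ vanishes somewhere in $D_\beta$. This is clear if
$\gamma>\gamma_0$, while, if $\gamma=\gamma_0$, then (\ref{v1}) gives
$v(T_\beta) \leq w(T_\beta)$. By concavity, $v-w$ vanishes at an end
point of some segment $P_bT_b$. We rule out each possibility.

{\em The point $P_b$ with $b>b_0$.} The prolongation of $F_bP_b$ lies in
$D_\beta$ if $b<\beta$, and in $\{x+y \geq a(\beta)\}$ if $b=\beta$.
Along it, $w$ is tangent to $B_b$, by (\ref{dB2}) or by the smooth fit
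of $V$. So $(*)$ gives $v(F_b) \leq \Psi(h(b))$, contrary to
(\ref{strict}).

{\em The point $T_b$ with $b>b_0$.} The prolongation of $P_bT_b$
consists of multiples of points $T_{b'}$ with $b_0<b'<b$. So $(*)$ gives
$v(P_b)=w(P_b)$, which is the previous case.

{\em The point $P_{b_0}=T_{b_0}=(1+b_0,1)$.} If $b_0>0$, then $v>w$
there, by (\ref{v4}) and Lemma~\ref{lem:shoot}. If $b_0 \leq 0$, then
the prolongation of $F_{b_0}T_{b_0}$ consists of multiples of points
$T_{b'}$ with $b' \geq b_0$. So $(*)$ again contradicts (\ref{strict}).

It follows that $K$ is admissible. \fin

\section{Explicit results and connections with Doob's inequality}
\label{sec:ram}

We first compare $C_p$ with Doob's constant $q$.

\begin{thm} \label{thm:explicit}
{\rm (I)} If $8/5 \leq p<2$, then $C_p=p/(p-1)$.
\smallskip

\noindent
{\rm (II)} If $1<p<3/2$, then
\[
C_p \geq \frac{p}{p-1} \, \frac{1}{1-\bigl( \sqrt{4-2p}-1 \bigr)^2}
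> \frac{p}{p-1} .
\]
In particular,
$\liminf_{p \downarrow 1} (p-1)C_p \geq (1+\sqrt2)/2$.
\end{thm}
{\bf Proof.}
(I) Suppose that $C_p>q$. Then no $K \in \mbox{}]q^p,C_p^p[$ is
admissible. For such $K$, consider the solution in
Lemma~\ref{lem:shoot} with $\beta=\beta_*$. We write $\tau=t(0)=1-h_-$,
$t_1=t(\beta)$ and $\theta_1=\theta(\beta)$. As $K \downarrow q^p$, we
have $\tau \to 1/p$ and $h_-/\tau \uparrow p-1$.

The inequality $\xi(0)>\tau$ gives
$\theta(0)<h_-/(h_-+\nu\tau)<p-1$. Since $\theta$ is decreasing,
\[
1-\theta_1>\nu \quad \text{and} \quad
h_- = \eta(0) = \int_0^\beta (1-\theta) \, db \leq \beta(1-\theta_1) .
\]
The equation for $h_-$ and (\ref{IC}) now yield
\[
h_-^{p-1}\tau = \frac{1}{(p-1)K} = \beta^{p-1}t_1(1-\theta_1)
\geq h_-^{p-1} t_1 \nu^\nu .
\]
Hence $t_1 \leq \nu^{-\nu}\tau \leq e^{1/e}\tau<1.45\,\tau$. It follows that
\[
\theta_1 = \frac{\beta(1-\theta_1)}{2\nu t_1} \geq \frac{h_-}{2.9\,\nu\tau} .
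\]
Because $(p-1)/\nu \geq 3/2$, we have $\theta>1/2$ on $[0,\beta]$ when
$K$ is close to $q^p$.

We use $\zeta=1-\eta=t+\delta$ as a new variable. It increases from
$\tau$ to $1$, with $\zeta'=1-\theta$. By (\ref{xi}) and the
inequalities $\xi>t$ and $\zeta \geq t$,
\[
\frac{d\xi}{d\zeta} = \frac1\nu + \frac{\xi/t-1}{1-\theta}
\geq \frac1\nu - 2 + \frac{2\xi}{\zeta} .
\]
Dividing by $\zeta^2$ and integrating, we obtain
\[
2.9\,\tau > 2t_1 = \xi(\beta)
\geq \frac1\tau + \Bigl( \frac1\nu-2 \Bigr) \Bigl( \frac1\tau-1 \Bigr) .
\]
In the limit, $2.9/p \geq p+(1/\nu-2)(p-1)$. For $p \geq 8/5$, the
left-hand side is at most $1.8125$ and the right-hand side is at least
$1.9$, which is a contradiction.

(II) Let $K_0>c_p^p$ and let $v$ be as in Lemma~\ref{lem:v}. Take
$a \in \mbox{}]p,2[$ such that $v(\cdot,1)$ is differentiable at $a-1$,
and write $M=v(a-1,1)$. Let $D_\pm$ be the right derivatives of $v$ at
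$(a-1,1)$ in the directions $(\pm1,1)$. Homogeneity on $\{y \geq 1\}$ gives
\[
pM = \frac a2 D_+ + \Bigl( 1-\frac a2 \Bigr) D_- .
\]
By concavity and (\ref{v1}), for every $s>0$,
\[
D_+ \leq \frac{M-1+K_0|a-1-s|^p}{s} \quad \text{and} \quad
D_- \leq M+\gamma_0a^p \leq -\frac{pM}{a-p} .
\]
For $s=a(a-p)/[p(a+2-2p)]$, the terms involving $M$ cancel, and we are
left with $K_0|a-1-s|^p \geq 1$. By continuity, this holds for all
$a \in \mbox{}]p,2[$. If $p<3/2$, then $a=2p-2+\sqrt{2\nu}$ lies in this
interval. For this choice, $a-1-s=(2\sqrt{2\nu}-2\nu)/q$, and the result
follows. \fin
\medskip

The excess over Doob's constant disappears if only upward records count.

\begin{thm} \label{thm:one}
If $1<p<2$ and $g$ is real valued and differentially subordinate to $f$,
then
\[
\Bigl\| \sup_{n \geq 0} g_n^+ \Bigr\|_p \leq \frac{p}{p-1} \|f\|_p ,
\]
and the constant is the best possible.
\end{thm}
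{\bf Proof.}
Fix any $K>q^p$, and continue $H$ to $]-\lambda,\infty[$ by
Lemma~\ref{lem:D}.(III). We carry out Steps~1 and~2 of the proof of
Lemma~\ref{lem:u} with $h=H$ and $\delta=0$ for all $b>-\lambda$,
allowing $y$ and $\eta$ to be negative. This defines $u$ on
$[0,\infty[ \mbox{} \times \mbox{} ]-\infty,1]$. It satisfies
(\ref{u1})--(\ref{u2}), except for $u_y \leq 2\alpha y$, which is the
only place where $\eta \geq 0$ is needed when $\delta=0$. Since
$H(b)/(1+b)$ is bounded away from $0$ for $b \geq 0$, the functions
$|u|$ and $|\nabla u|$ again grow at most with the powers $p$ and $p-1$.

The missing inequality only served to control the term $-k_2|{\bf y}|$
in the proof of Theorem~\ref{thm:main}. This term becomes linear when
$|{\bf y}|$ is replaced by a real variable $y$. The first part of that
proof therefore applies with $g_n$ in place of $|g_n|$. It gives
$\e[(\sup_n g_n^+)^p] \leq K\|f\|_p^p$, and we let $K \downarrow q^p$.
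The constant is optimal because Doob's inequality is sharp for
$g=f \geq 0$. \fin

\begin{rem} {\rm
For $p<8/5$, Theorem~\ref{thm:main} determines $C_p$ through a shooting
problem, and we do not have a closed formula. A coarse numerical
integration of (\ref{S}) suggests that $C_p=q$ exactly when
$p \geq p_0$, with $p_0 \approx 1.52$. We have not proved this.
} \fin \end{rem}

\section*{Appendix: Proofs of the lemmas in Section~\ref{sec:main}}

\noindent
{\bf Proof of Lemma~\ref{lem:v}.}
For $Z \in \{0,1\}$, define
\[
v_Z(x,y) = \sup \e \Bigl[ \bigl( Z \vee \max_{k \leq n}|y+g_k| \bigr)^p
- K_0|x+f_n|^p \Bigr] ,
\]
where the supremum is over all $n$, all real martingales $f$ with
$f_0=0$ that take finitely many values, and all their $\pm1$ transforms
$g$. We set $v=v_1$. Since $K_0>c_p^p$, only martingales with
$\|f_n\|_p$ below a fixed bound matter when $(x,y)$ ranges over a
bounded set. Hence $v_Z$ is finite and locally Lipschitz.

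Consider two competitors that start from points on the same diagonal
line. By inserting zero increments, we may assume that they use the same
signs. Preceding them with one step from an intermediate point proves
concavity. The remaining qualitative properties are immediate, and so is
the fact that $v_0$ is even in $y$.

The function $\varphi(y)=v_0(a-y,y)$ is concave. For $y>0$ and
$s=1+2y/a$, evenness and homogeneity give
$\varphi(-y)=v_0(a+y,y)=s^p\varphi(y/s)$. Therefore,
\[
2\varphi'(0+) \leq \varphi'(0+)+\varphi'(0-) = -2p\varphi(0)/a
= 2p\gamma_0a^{p-1} ,
\]
and (\ref{v1}) follows from $\varphi(1) \leq \varphi(0)+\varphi'(0+)$.
Finally, the concave function $y \mapsto v(y,y)$ has right derivative
$pv(1,1)$ at $1$. Comparing it with its tangent at $y=h$ gives
(\ref{v2}). \fin
\bigskip

\noindent
{\bf Proof of Lemma~\ref{lem:D}.}
We write (\ref{D}) as
\[
bh' = \Hf(b,h) := h-\frac{h^\nu}{(p-1)K(1+b-h)} .
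\]
At $(0,h_\pm)$, we have $\Hf=0$, $\Hf_b=h/t$ and $\Hf_h=p-1-h/t<1$.
Moreover, $\Hf_h(0,h_+)<0$. The Briot--Bouquet theorem states that such
an equation has a unique analytic solution through a zero $(0,h_0)$ of
an analytic function $\Hf$, provided that $\Hf_h(0,h_0)$ is not a
positive integer (see Hille~\cite[Section~11.1]{H76}). The solutions
through $(0,h_\pm)$ have $h'(0)=\Hf_b/(1-\Hf_h)=h/(h+\nu t)$, that is,
$G(0)=0$. We let $H$ be the one through $(0,h_+)$.

Along any solution, $h-b\theta>0$, and logarithmic differentiation of
(\ref{D}) gives
\begin{equation}
b\theta' = (h-b\theta)G . \label{conv}
\end{equation}
At a zero of $G$, we have $0<\theta<1$ and
\begin{equation}
G' = \nu(1-\nu)\frac{\theta^2}{h^2}
- \theta' \Bigl( \frac1t+\frac\nu h \Bigr) . \label{G}
\end{equation}
At such a point, (\ref{conv}) gives $\theta'=0$ if $b \neq 0$, and
$\theta'=hG'$ for an analytic solution at $b=0$. In both cases, $G'>0$.
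Thus $G$ is negative to the left of a zero and positive to its right.

\underline{\em Proof of (I)\/.}
For $b>0$, we have $G>0$. Hence $\theta'>0$, so $\theta>0$, and then
$G>0$ forces $\theta<1$. It follows that $H$ and $t$ increase at most
linearly, so $H$ is global, and $H(b)-b$ is strictly decreasing. If
$H(b)>b$ for all $b$, then $t<1$ and $H \to \infty$, while
$H-bH' \leq H(0)$ by convexity. This is incompatible with (\ref{D}).

\underline{\em Proof of (II)\/.}
Suppose that $G(b_0)=0$ and $h(b_0) \geq H(b_0)$ for some $b_0>0$. By
(I) and uniqueness, $h>H$. For $0<b<b_0$, we have $G<0$, so $\theta'<0$
and $\theta>0$. Then (\ref{D}) keeps $t$ away from $0$. The solution
therefore extends to $]0,b_0]$ and has a limit $h(0+) \in [h_+,1[$. This
limit is a zero of $\Hf(0,\cdot)$ because $h'$ is integrable, so it
equals $h_+$. But then $b(h-H)'=\Hf(b,h)-\Hf(b,H)<0$ for small $b$. This
is impossible for a positive function that vanishes at $0+$.

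\underline{\em Proof of (III)\/.}
Take the solution through $(b_0,h_0)$, the analytic one if $b_0=0$, and
continue it to a maximal interval $]-\lambda,b_0]$. For $b<b_0$, we have
$G<0$. Hence $\theta'>0$, so $\theta<\theta_0<1$, and then $G<0$ forces
$\theta>0$. Thus $h$ and $t$ are increasing, and one of them tends to
$0$ at $-\lambda$. The function $\omega=2At/p$ satisfies
\[
(p-1)Kh^{p-1}t-b\omega=1 \quad \text{and} \quad
(h^{p-1})'=\frac{\omega}{Kt} .
\]
The first identity shows that $\omega \to 1/\lambda$. If $t \to 0$, then
$t \leq b+\lambda$, and the second identity makes $(h^{p-1})'$
non-integrable, which is absurd. So $h \to 0$ and $t \to 1-\lambda>0$,
and the limit of $A$ follows. Finally, since $\xi=t$ and $\eta+t=1$ at
$b_0$,
\[
\lambda = \eta(b_0)+\int_{-\lambda}^{b_0}(1-\theta) \, db
\geq \eta(b_0)+\frac{1-\theta_0}{\theta_0}h_0
= \eta(b_0)+\nu t(b_0) \geq \nu . \eqno\Box
\]
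\medskip

\noindent
{\bf Proof of Lemma~\ref{lem:shoot}.}
We first establish some properties of the solutions to (\ref{S}),
(\ref{IC}) that hold for every $K>q^p$.

\underline{\em Step 1: invariant inequalities\/.}
Consider a solution on an interval $]b_0,\beta]$ on which $\delta>0$.
Since $\eta'<0$, we have $\eta \geq 0$, so $a>0$ and $a'>0$. By
(\ref{dB2}), $\partial_bB$ and its gradient vanish at
$P=\frac12(a+b,a-b)$. Therefore, (\ref{EB}) and (\ref{BC}) give
\[
\sigma' = -A(\nu\xi+\eta)a'+\frac{\sigma}{2\delta}
\leq \frac{\sigma}{2\delta} .
\]
As $\sigma(\beta)=0$, it follows that
\begin{equation}
0 \leq \sigma \leq p \quad \text{and} \quad \nu\xi \leq \eta+2\nu t .
\label{sigma}
\end{equation}
At a point where $\xi=t$, we have $r=\delta$, $a'=a\theta/h$ and
$\xi'=\theta t/h$. Since $t'=\frac12-\theta+\frac12a'$, we obtain
$(\xi-t)'=-(h-b\theta)/(2h)<0$ there. But $\xi>t$ at $\beta$, so no such
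point exists. Hence $\xi>t$, $r>\delta$ and $\theta'<0$ on $]b_0,\beta]$.

By (\ref{sigma}), $h/\theta=h+\nu\xi<a$. Therefore,
\[
a' = \frac{a\theta}{h} \, \frac{\delta\xi}{rt} > \frac{\delta\xi}{rt} .
\]
Since $rt-\delta\xi=(\xi-t)(t-\delta)$, we conclude that $\delta<t$
wherever $a' \leq 1$. At a point where $a'=1$, we have $\delta'=0$ and
$t'=1-\theta$. Logarithmic differentiation of $a'$, using (\ref{xi}),
then gives
\[
ta'' = (1-\theta) \left[ \frac{\delta-(1-\nu)t}{\nu r}-1 \right]
+ (\xi-t) \left[ \frac\theta\xi-\frac1r \right] .
\]
Both brackets are negative because $\delta<t$ and $\delta<r<\xi$.

If the solution lands transversally at $b_0$, then $a'(b_0)=0$, so $a'$
can never reach $1$. Thus, for such a solution,
\begin{equation}
0<\delta' \leq \tfrac12 , \quad \delta<t<\xi \quad \text{and} \quad
\theta'<0 \quad \text{on } [b_0,\beta] . \label{mono}
\end{equation}

\underline{\em Step 2: limits of transversal landings\/.}
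At a transversal landing, $\delta'=\frac12$. Hence such landings persist
under small changes of $\beta$ in $[\beta_-,\beta_+]$ and depend
continuously on $\beta$. Suppose now that $\beta_n \to \beta$ and that
the solutions from $\beta_n$ land transversally. We show that the
solution from $\beta$ lands, and that its landing data are the limit of
theirs along a subsequence.

At a transversal landing, $b>-1$, $t \leq 1$, $h \leq \beta_+$ and
$\theta<h/(h+\nu t)$. So (\ref{D}) implies that
\[
\frac{1}{(p-1)K} \leq h^{p-1}t \Bigl( 1+\frac{1}{h+\nu t} \Bigr)
\leq h^{p-1} \Bigl( 1+\frac1\nu \Bigr) .
\]
This bounds $h(b_0)$, then $t(b_0)$, and then $1-\theta(b_0)$ away from
$0$. On $[b_0,\beta_n]$, the functions $h$ and $\theta$ are monotone,
and $2t \geq 1-\eta \geq t(b_0)$ by (\ref{mono}). The solutions
therefore stay in a compact subset of $\{h>0, \ 0<\theta<1, \ t>0\}$ and
are uniformly Lipschitz.

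A subsequence converges to a limit on some interval $[b_0,\beta]$. The
limit satisfies (\ref{BC}) and the first two equations in (\ref{S}), and
its component $\delta$ is non-decreasing with $\delta(b_0)=0$. Since
$r \geq \delta$, it satisfies the third equation wherever $\delta>0$.
Suppose that $\delta$ vanished on a non-trivial interval. There,
(\ref{conv}) and $\theta'=-\theta G$ would give $G=\theta'=0$, contrary
to (\ref{G}). So the limit lands at $b_0$.

\underline{\em Step 3: shooting\/.}
Let $K$ be non-admissible, so that $\beta_-<b_H<\beta_+$. We call
$\beta \in [\beta_-,\beta_+]$ {\em regular\/} if its solution lands
transversally and either $b_0<0$, or $b_0 \geq 0$ and
$h(b_0) \geq H(b_0)$. Since $H(b)-b$ is strictly decreasing, $\beta_+$
is regular, with strict inequality, and $\beta_-$ is not regular.

The set of regular values is relatively open. This is clear at a value
with $b_0<0$. At one with $b_0>0$, the inequality $h(b_0) \geq H(b_0)$
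is strict because (b) fails. At one with $b_0=0$, we have $h(0)=h_+$,
and $r(0)>0$ means that $\theta(0)<H'(0)$. Nearby landing data
$(b,h,\theta)$ with $b>0$ then satisfy
\[
\Hf(b,h) = b\theta < bH'(b) = \Hf \bigl( b,H(b) \bigr) ,
\]
so $h>H(b)$, because $\Hf_h(0,h_+)<0$.

Let $\beta_*$ be the largest non-regular value. By Step~2, its solution
lands, with $h(b_0) \geq H(b_0)$ if $b_0>0$. The landing is not
singular: if $b_0 \leq 0$, this is because (a) fails, and if $b_0>0$, it
follows from Lemma~\ref{lem:D}.(II). As $\beta_*$ is not regular, the
only remaining possibility is that $b_0=0$ and $h(0)=h_-$. In
particular, $\beta_* \neq \beta_-$. \fin
\bigskip

\noindent
{\bf Proof of Lemma~\ref{lem:u}.}
In cases (a) and (b), we set $b_1=\beta$. In case (c), we set
$b_0=b_1=b_H$. To the left of $b_0$, we use Lemma~\ref{lem:D}.(III) in
case (a). In the other two cases, we use $H$, continued beyond $0$ by
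the same result. We obtain continuous functions $h,\theta,\delta$ on
$]-\lambda,b_1]$ that solve (\ref{D}) with $\delta=0$ and
$\theta' \geq 0$ up to $b_0$, and solve (\ref{S}) after $b_0$. The
functions $h$ and $a$ are strictly increasing, and $\eta$ decreases
strictly from $\lambda$ to $0$. We write $J={\rm diag}(-1,1)$ and
$N_\pm=(1,\pm1)^{\top}(1,\pm1)$.

\underline{\em Step 1: the stopping region and the broken lines\/.}
The points $F_b$ form a decreasing curve from $(0,\lambda)$ to
$(b_1,0)$. Let $\st$ be the part of $\Sigma$ on or below it. On $\st$,
we set $u=\Psi$ and $\alpha(h(b),y)=A(b)$, with the limiting value at
$x=0$. Here $\E u=p$, and (\ref{u1}) holds because
$\Psi''(h)=-2A/\theta$ and $\Psi'(h)=-2Ah/[(p-1)\theta]$.

On $F_bP_bT_b$, we set $u=B_b$ and $\alpha=A(b)$. This broken line is
the part of the boundary of $\{x+y \leq a(b), \ x-y \leq b\}$ that lies
in $\Sigma$, on or above the curve. These quadrants increase strictly
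and continuously with $b$. Hence the broken lines are disjoint, and $b$
is a continuous function of the point. Together with $\st$, they cover
\[
\Sigma \cap \{ -\lambda<x-y \leq b_1 , \ x+y \leq a(b_1) \} .
\]
Since $\partial_bB=0$ on $F_bP_bT_b$, we have $\nabla u=\nabla B_b$
there. In particular, $\nabla u$ is continuous across the curves traced
by $F_b$ and $P_b$, which are monotone in suitable coordinates and so
rectifiable. Also,
\[
u_x = -2Ax-\frac{2A\nu(h+\xi)}{p-1} \leq -2Ax \quad \text{and} \quad
u_y = 2A(y-\eta) \leq 2Ay .
\]
The function $\E u$ is affine on each segment and takes the values $p$,
$\sigma$ and $0$ at $F_b$, $P_b$ and $T_b$. Thus (\ref{u2}) follows from
(\ref{sigma}) if $\delta>0$, and from $\sigma=0$ if $\delta=0$.

Differentiating the identity $\nabla u=\nabla B_b$, we obtain from
(\ref{dB}) and (\ref{dB2}) that
\[
D^2u = 2AJ-LN_- \ \text{ on } F_bP_b , \qquad
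D^2u = 2AJ-\frac{A'(x-y-b)}{a'}N_+ \ \text{ on } P_bT_b .
\]
On $P_bT_b$, we have $A'<0<a'$ and $x-y \leq b$, as required. On
$F_bP_b$, the function $L$ is affine and equals $2A(1-\theta)>0$ at
$F_b$. At $P_b$, it vanishes if $\delta>0$. If $\delta=0$, then
(\ref{conv}) shows that
\[
L(P_b) = 2At \Bigl( \frac{\theta'}{\theta}+G \Bigr)
= \frac{2Ath\theta'}{\theta(h-b\theta)} \geq 0 .
\]
This proves (\ref{u1}) on the broken lines.

\underline{\em Step 2: the upper left corner\/.}
For $y-x \geq \lambda$, we set
\[
u = \frac{1}{1-\lambda} \left[ 1-qy
+ \Bigl( \frac{y-x}{\lambda} \Bigr)^{p-1} \frac{y+(p-1)x}{p-1} \right] ,
\qquad \alpha = \frac{p\lambda^{1-p}(y-x)^{-\nu}}{2(1-\lambda)} .
\]
Direct differentiation gives
\begin{gather*}
u_x=-2\alpha x , \qquad
u_y = 2\alpha y - \frac{q}{1-\lambda}
\left[ 1-\nu \Bigl( \frac{y-x}{\lambda} \Bigr)^{p-1} \right] , \\
D^2u = 2\alpha \Bigl[ J-\frac{\nu x}{y-x}N_- \Bigr] , \qquad
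\E u = p \, \frac{1-y}{1-\lambda} .
\end{gather*}
Since $\lambda^{p-1} \geq \lambda \geq \nu$, (\ref{u1}) and (\ref{u2})
hold. On $\{y-x=\lambda\}$, we have $u=1$, $\nabla u=2\alpha x(-1,1)$
and $\alpha=p/[2\lambda(1-\lambda)]$. By Lemma~\ref{lem:D}.(III), these
are the limits of the corresponding quantities in Step~1.

\underline{\em Step 3: an additional region in case (c)\/.}
At $b_1=b_H$, we have $\eta=\delta=0$, $t=1$ and
$(p-1)Kb_1^{p-1}(1-\theta)=1$. Let $\tilde\theta$ and $\tilde t$ be the
values given by (\ref{IC}) for $\beta=b_1$. They satisfy
$(p-1)Kb_1^{p-1}(1-\tilde\theta)\tilde t=1$, and $\tilde t \geq 1$
because $b_1 \notin I$. Hence $\theta \leq \tilde\theta$, so
$\xi \geq 2\tilde t \geq 2$ and $r \geq 1$.

We continue $A$ and $r$ to the right of $b_1$ by solving
\[
A' = \frac{\nu rA}{b} , \qquad r' = -(1+r) \Bigl( 1+\frac{\nu r}{b} \Bigr) ,
\]
up to the point $b_2 \in [b_1,\infty[$ at which $r=1$. The operator $\E$
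is invertible on polynomials because $p$ is not an integer. We can
therefore define $B_b$ by
\[
\E B_b = \nu A \bigl[ (x-b-1-r)^2-y^2+1-r^2 \bigr] ,
\]
which agrees with (\ref{EB}) at $b_1$. Comparing coefficients, we find that
\[
\partial_bB = A' \bigl[ y^2-(x-b)^2 \bigr] , \qquad
\nabla B_b = \Bigl( -2Ax-\frac{2A\nu(b+1+r)}{p-1} , \ 2Ay \Bigr) .
\]
We set $u=B_b$ and $\alpha=A(b)$ on the segment from $(b,0)$ to
$(b+1,1)$. As in Step~1, $\nabla u=\nabla B_b$ and
$D^2u=2AJ-2yA'N_-$, so (\ref{u1}) holds. Along the segment, $\E u$
decreases affinely from $2\nu A(1+r)=pe^{b_1-b}$ to $0$, so (\ref{u2})
holds too.

\underline{\em Step 4: the rest of the half-strip\/.}
In cases (a) and (b), we set $b_2=b_1$ and $a=a(b_1)$. In case (c), we
set $a=b_2+2$. In all cases, the last polynomial $B=B_{b_2}$ satisfies
\[
\E B=\nu A \bigl[ (x-a)^2-y^2 \bigr] \quad \text{and} \quad
\E B(b_2,0) \leq p .
\]
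We set $u=B$ and $\alpha=A$ on the triangle
$\Sigma \cap \{x-y \geq b_2, \ x+y \leq a\}$, where (\ref{u1}) and
(\ref{u2}) are immediate. On $\Sigma \cap \{x+y \geq a\}$, we set $u=V$,
as in (\ref{V}), and $\alpha=Aa^\nu(x+y)^{-\nu}$. We have seen after
(\ref{V}) that the two pieces fit smoothly. Finally, $\E V=0$ and
\[
V_x = -2\alpha x-\frac{2\alpha\nu(x+y)}{p-1} , \qquad V_y=2\alpha y , \qquad
D^2V = 2\alpha \Bigl[ J-\frac{\nu y}{x+y}N_+ \Bigr] ,
\]
so (\ref{u1}) and (\ref{u2}) hold in this region as well. \fin

\end{document}
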